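# Principal Components Are Optimal for Top-$k$ Autoencoding: The Complex Mallat–Zeitouni Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an autoencoder that expands a Gaussian source in an orthonormal basis and keeps the $k$ largest latent variables of each realization. Mallat and Zeitouni conjectured in 2000 that the basis of principal components minimizes the mean squared error. We prove this for circularly symmetric complex sources, and for real sources with two or more jointly selected channels, for every dimension, every covariance and every $k$. If the covariance is nonsingular, every optimal basis consists of principal components. The original setting of one real channel remains open in general. There we show that $k+2$ latents in the principal basis are at least as good as $k$ latents in any basis, and we prove the exact conjecture when the nonzero eigenvalues are equal or only one latent is discarded.

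## 1 Introduction

A conventional linear autoencoder identifies the principal subspace of its source, but no particular basis of it. Bhadane, Wagner and Acharya [BWA21] showed that a strictly Schur-concave cost on the latent *variances* singles out the principal components when the eigenvalues are simple. Their argument rests on the Schur–Horn theorem, which applies because the cost sees only the diagonal of the latent covariance.

Many compressors instead choose which latents to send after seeing their *values*. Examples are best $k$-term approximation and $k$-sparse autoencoders [MF14]. The distortion then depends on the joint law of the latents, and the Schur–Horn theorem no longer decides which basis is best. Mallat and Zeitouni [MZ11] conjectured that for real Gaussian sources the answer is still Principal Component Analysis (PCA).

This paper proves the following.

- For complex Gaussian sources, PCA is exactly optimal, with no assumption on the dimension, the spectrum or $k$. The same holds for real sources with at least two channels.
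- In those settings, PCA is optimal for every concave increasing cost of the individual discarded energies. For a nonsingular covariance, every minimizer of the mean squared error recovers PCA.
- For one real channel, PCA with $k+2$ latents is at least as good as any basis with $k$ latents.
- For one real channel, the conjecture holds exactly for flat spectra of any rank, and for all spectra when one latent is discarded.

We do not settle the remaining single-channel real cases.

**Related Work.** Goyal, Zhuang and Vetterli [GZV00] proved that PCA is the best orthogonal transform for scalar quantization of Gaussian sources, where again only the variances matter. Mallat and Zeitouni proved their conjecture for $k=1$ by replacing the latents with independent ones of the same variances. An example of van Handel, recorded in [MZ11], shows that this replacement fails for $k=2$. Litvak and Tikhomirov [LT18] proved the conjecture up to a universal factor in the error. Gao, Ji and Liu [GJL26] proved it up to a factor $1+O(k^{-1/2})$ in the retained energy. Theorem 5 below starts from their threshold relaxation and improves this factor to $1+2/k$.

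Our main proof reveals the source gradually, following the reverse water-filling schedule of rate-distortion theory, and constructs a potential that is monotone along the way. It uses the water-filled vector from the formula for the $k$-support norm [AFS12]. It also uses a signature property of the kind familiar from Lorentzian polynomials [BH20], which we prove by path coupling [BD97].

**Notation.** The entries of a vector $z$ in decreasing order are $z_{(1)}\ge z_{(2)}\ge\cdots$. We write $\mathrm{Top}_k(z)$ for the sum of the first $k$ of them and $\mathrm{Tail}_k(z)$ for the sum of the rest. Majorization is denoted by $\prec$, with vectors padded by zeros when necessary. Random variables introduced separately are independent.

**Organization.** Section 2 states the main theorem and reduces it to an eigenvalue inequality, which Section 3 proves. Section 4 treats one real channel. Appendix A lists the standard facts that we use.

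## 2 Autoencoding with the $k$ Largest Latents

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. The source is a matrix $x\in\mathbb F^{d\times\nu}$ whose $\nu$ columns, or *channels*, are independent centered Gaussian vectors with covariance $K$. In the complex case they are circularly symmetric.

The encoder computes $y=W^*x$, where $W$ is a unitary matrix over $\mathbb F$. It keeps the $k$ rows $y_i$ with the largest energies $z_i=|y_i|^2$ and sets the others to zero. The decoder multiplies by $W$, so the distortion is
$$\mathcal D_k(W)=\mathbb E\,\mathrm{Tail}_k(z).$$
Let $U$ be a unitary matrix of eigenvectors of $K$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$. Put $\alpha=\nu$ if $\mathbb F=\mathbb C$ and $\alpha=\nu/2$ if $\mathbb F=\mathbb R$. A single complex vector has $\alpha=1$.

### 2.1 Optimality of the Principal Components

**Theorem 1.** *Let $\alpha\ge1$ and $1\le k<d$. For every continuous, concave, nondecreasing $\psi$ on $[0,\infty)$, the choice $W=U$ minimizes $\mathbb E\sum_{j>k}\psi(z_{(j)})$. In particular,*
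$$\mathcal D_k(W)\ge\mathcal D_k(U)\quad\text{for every }W.$$
*If $K$ is nonsingular, equality holds here only if the columns of $W$ are eigenvectors of $K$.*

*Proof.* Call a Gaussian array *standard* if its real components are independent $\mathcal N(0,1/2)$ variables. After rescaling the source in the real case, $y=\Sigma^{1/2}g$, where $\Sigma=W^*KW$ and $g$ is standard. For $W=U$ the energies are $\lambda_i\Gamma_i$, where the $\Gamma_i$ are Gamma variables of shape $\alpha$ and scale one. By continuity we may assume $\lambda_d>0$.

Let $\theta$ be a possibly empty list of independent nonnegative variables with continuous, compactly supported densities. We will show that, for every integer $k\ge1$,
$$\mathbb E\,\mathrm{Top}_k(z,\theta)\le\mathbb E\,\mathrm{Top}_k(\lambda_1\Gamma_1,\dots,\lambda_d\Gamma_d,\theta).\tag{1}$$
Since $\sum_i z_i$ does not depend on $W$, the empty list gives the claim for $\psi(z)=z$. If $\theta$ approaches $d$ copies of a constant $\tau$, the identity
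$$\sum_{j>k}\min(z_{(j)},\tau)=\sum_i z_i+d\tau-\mathrm{Top}_{k+d}(z,\tau,\dots,\tau)$$
gives it for $\psi(z)=\min(z,\tau)$. Every admissible $\psi$ is a constant plus a nonnegative mixture of these functions. So (1) suffices.

**(1). The potential.** For $s>0$ and a scalar $z\ge0$, let $\xi_s(z)=|h+\sqrt s\,g|^2$, where $h\in\mathbb F^\nu$, $|h|^2=z$, and $g$ is standard. For a threshold $t>0$, put
$$q=\mathbb P(\xi_s(0)\le t),\qquad p=1-q,\qquad c(z)=\frac{\mathbb P(\xi_s(z)\le t)}q\in(0,1],\qquad \zeta(z)=1-c(z).$$
For a vector $z$, let $J$ be a sum of independent Bernoulli variables with means $\zeta(z_i)$.

Fix $1\le r\le d$, and let $L$ count the entries of $(\lambda_{r+1}\Gamma_{r+1},\dots,\lambda_d\Gamma_d,\theta)$ that exceed $t$. Define
$$m_r(j)=\mathbb E\min\{k,\ j+\mathrm{Bin}(r-j,p)+L\}\qquad(0\le j\le r),$$
and extend linearly by $m_r(r+1)=2m_r(r)-m_r(r-1)$. Then $m_r(j+1)-m_r(j)=q\,\omega(j)$ for $0\le j\le r$, where
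$$\omega(j)=\mathbb P\big(j+\mathrm{Bin}(r-1-j,p)+L\le k-1\big)\quad(j<r),\qquad \omega(r+1)=\omega(r)=\omega(r-1).\tag{2}$$
The sequence $\omega$ is nonincreasing, so $m_r$ is concave. For $z$ with at most $r+1$ entries, set
$$V_r(s,z)=\int_0^\infty\mathbb E\,m_r(J)\,dt.$$
Zero entries of $z$ do not affect this value.

If $z$ has $r$ entries, then $J+\mathrm{Bin}(r-J,p)$ has the law of $\#\{i:\xi_s(z_i)>t\}$. Since $\mathrm{Top}_k(z)=\int_0^\infty\min\{k,\#\{i:z_i>t\}\}\,dt$, this gives
$$V_r(s,z)=\mathbb E\,\mathrm{Top}_k\big(\xi_s(z_1),\dots,\xi_s(z_r),\lambda_{r+1}\Gamma_{r+1},\dots,\lambda_d\Gamma_d,\theta\big).\tag{3}$$
At $s=\lambda_{r+1}$ we have $m_r(j)=m_{r+1}(j)$ for $j\le r$. Concavity gives $m_r(r+1)\ge m_{r+1}(r+1)$, and so
$$V_r(\lambda_{r+1},z)\ge V_{r+1}(\lambda_{r+1},z)\qquad(z\in\mathbb R_{\ge0}^{r+1}).\tag{4}$$

For a function $u(z)$ with partial derivatives $u_i$ and $u_{ij}$, define
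$$M[u]=\alpha\operatorname{diag}(u_i)+\big(\sqrt{z_iz_j}\,u_{ij}\big)_{i,j}.$$
The following inequality is proved in Section 3.

**Proposition 2.** *Let $r<d$. The function $u=V_r(s,\cdot)$ on $\mathbb R_{\ge0}^{r+1}$ is symmetric and Schur-convex, with bounded first and second derivatives. Let $z_o$ be a smallest entry of $z$. For $1\le j\le r+1$,*
$$\big(\text{sum of the }r+1-j\text{ largest eigenvalues of }M[u]\big)+(j-1)\,\alpha u_o\le\partial_sV_r(s,z).$$
*The inequality is strict if $\theta$ is empty, $k<d$ and $z_o>0$.*

**(2). Water-filling.** The potential accepts $r+1$ energies, but there are $d$ of them. Let $N\le d$. For $H\subset\{1,\dots,d\}$ with $|H|<N$, define
$$\ell_H=\frac{\sum_{i\notin H}z_i}{N-|H|},\qquad C_H=\{z\in\mathbb R_{\ge0}^d:\ z_i\ge\ell_H\text{ for }i\in H,\ \ z_i\le\ell_H\text{ for }i\notin H\}.$$
These cells cover the orthant. To find one containing $z$, start from $H=\emptyset$ and add the largest remaining entry as long as it exceeds $\ell_H$.

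On $C_H$, let $w_N(z)\in\mathbb R^N$ consist of $(z_i)_{i\in H}$ and $N-|H|$ copies of $\ell_H$. This vector majorizes $z$. Because sorted partial sums are concave, it is majorized by every nonnegative $N$-vector that majorizes $z$. Hence $w_N$ is well defined up to order, is continuous, and satisfies
$$w_{N+1}(z)\prec w_N(z).\tag{5}$$

Take $N=r+1$ and $\tilde u=u\circ w_{r+1}$. The derivative $\tilde u_i$ is the derivative of $u$ in an entry of $w_{r+1}(z)$ with value $\max(z_i,\ell_H)$. By symmetry this is continuous across cells. Thus $\tilde u$ is $C^1$ with Lipschitz gradient.

On $C_H$, the matrix $M[\tilde u]$ preserves the span of the coordinate vectors $e_i$, $i\in H$, and the unit vector proportional to $(\sqrt{z_i})_{i\notin H}$. If $\ell_H=0$, use any unit vector supported off $H$. By the chain rule, the restriction to this span has the same entries as the restriction of $M[u]$ to the span of the $e_i$ and the normalized all-ones vector on the repeated entries. The latter span is invariant under $M[u]$ by symmetry. On the orthogonal complement of the first span, $M[\tilde u]=\alpha u_oI$.

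The spectrum of $M[\tilde u]$ therefore consists of part of the spectrum of $M[u]$ and copies of $\alpha u_o$. Proposition 2 gives
$$\text{sum of the }r\text{ largest eigenvalues of }M[\tilde u]\ \le\ \partial_sV_r(s,w_{r+1}(z)).\tag{6}$$

**(3). Interpolation.** Let $y^s=(\Sigma-sI)_+^{1/2}g$, with row energies $z^s$. Put
$$\Psi_r(s)=\mathbb E\,V_r(s,w_{r+1}(z^s))\quad(r<d),\qquad \Psi_d(s)=\mathbb E\,V_d(s,z^s).$$
Suppose $\lambda_{r+1}<s<\lambda_r$, and let $P$ project onto the top $r$ eigenvectors of $\Sigma$. Then $y^s$ is a nondegenerate Gaussian on $\mathcal E=\{y:Py=y\}$, and $\partial_s(\Sigma-sI)_+=-P$. The heat equation on $\mathcal E$ gives
$$\Psi_r'(s)=\mathbb E\big[\partial_sV_r-\tfrac14\Delta_{\mathcal E}\tilde u\big].$$
The cell boundaries contribute nothing, because $\tilde u$ has a locally Lipschitz gradient in $y$. The cells are defined by finitely many quadratic inequalities in $y$, so almost every point of $\mathcal E$ has a neighborhood in $\mathcal E$ inside one cell.

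Write $y_i=\sqrt{z_i}\,\hat y_i$ with $|\hat y_i|=1$, and let $G_{ij}=\sum_l\overline{\hat y_{il}}\,\hat y_{jl}$. The chain rule yields
$$\tfrac14\Delta_{\mathcal E}\tilde u=\operatorname{tr}\big(\tilde P\,M[\tilde u]\big),\qquad \tilde P_{ij}=\operatorname{Re}(P_{ij}G_{ij}).$$
The Schur product theorem, applied to $P$ and $I-P$, gives $0\preceq\tilde P\preceq I$. Also $\operatorname{tr}\tilde P=r$. Ky Fan's inequality and (6) now show that $\Psi_r'\ge0$.

By (4), (5) and Schur-convexity,
$$\Psi_{r+1}(\lambda_{r+1})\le\Psi_r(\lambda_{r+1})\le\Psi_r(\lambda_r).$$
By (3), $\Psi_1(\lambda_1)$ is the right side of (1). Since $y$ is distributed as $y^{\lambda_d}+\sqrt{\lambda_d}\,g'$ with $g'$ standard, $\Psi_d(\lambda_d)$ is the left side. This proves (1).

**(4). Equality.** Let $\theta$ be empty, and suppose $\Sigma$ is not diagonal. Then for some $r$ with $\lambda_r>\lambda_{r+1}$, the range of $P$ is not a coordinate subspace. For $s$ between these eigenvalues, $z^s$ almost surely has at least $r+1$ positive entries, so all entries of $w_{r+1}(z^s)$ are positive. The strict part of Proposition 2 gives $\Psi_r'>0$, and (1) is strict. $\square$

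## 3 The Eigenvalue Inequality

We prove Proposition 2 by splitting $M[u]$ into contributions from the thresholds $t$ and bounding the two smallest eigenvalues of each.

Here $z$ has $r+1$ entries. Write $c_i=c(z_i)$, and similarly for other functions of one energy. A dot denotes $\partial_t$. Let $J^i$ and $J^{ij}$ be $J$ with the indicated summands removed. Put $\kappa(j)=\omega(j)-\omega(j+1)\ge0$, and
$$\Omega=\mathbb E\,\omega(J),\qquad\Omega_i=\mathbb E\,\omega(J^i),\qquad\kappa_i=\mathbb E\,\kappa(J^i),\qquad\kappa_{ij}=\mathbb E\,\kappa(J^{ij}).$$

We first compute the time derivative. Let $\mathcal L=\alpha\partial_z+z\partial_z^2$. The function $qc$ satisfies $\partial_s(qc)=\mathcal L(qc)$, so $\partial_s\zeta=\mathcal L\zeta-c\,\partial_sp/q$. The definition of $m_r$ gives
$$\partial_sm_r(j)=(r-j)\,\omega(j)\,\partial_sp,$$
and this holds at $j=r+1$ as well, because $\omega(r-1)$ does not depend on $s$. Finally, $\partial_{\zeta_i}\mathbb E\,m_r(J)=q\Omega_i$ and $\sum_ic_i\Omega_i=\mathbb E[(r+1-J)\omega(J)]$. Together these give
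$$\partial_sV_r=\operatorname{tr}M[u]-v,\qquad v=\int_0^\infty\Omega\,\partial_sp\,dt.$$
Hence the inequality in Proposition 2 is equivalent to
$$\text{sum of the }j\text{ smallest eigenvalues of }M[u]-vI\ \ge\ (j-1)(\alpha u_o-v).\tag{7}$$
Dividing $z$, $t$, the $\lambda_i$ and $\theta$ by $s$, we may assume $s=1$.

### 3.1 Inequalities for One Latent

For $n\ge0$ and a sequence $(x_n)$, let
$$\gamma_n=\frac{t^{\alpha+n-1}e^{-t}}{\Gamma(\alpha+n)},\qquad F_n=\sum_{l>n}\gamma_l,\qquad\langle x_n\rangle=e^{-z}\sum_{n\ge0}x_n\frac{z^n}{n!},\qquad D_l(z)=\langle\gamma_{n+l}\rangle.$$
Thus $\gamma_n$ and $F_n$ are the density and distribution function of a Gamma variable of shape $\alpha+n$. The variable $\xi_1(z)$ is the Poisson$(z)$ mixture of these variables. So $q=F_0$, $qc=\langle F_n\rangle$ and $q\zeta=\langle\gamma_1+\dots+\gamma_n\rangle$. Termwise calculation gives
$$q\,\partial_z\zeta=D_1,\qquad\partial_zD_1=D_2-D_1=-\dot D_2,\qquad\partial_sp=t\gamma_0=\alpha\gamma_1.$$
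Put $\rho=\gamma_0/q$, and define
$$a(z)=\langle\gamma_2+\dots+\gamma_{n+1}\rangle,\qquad b(z)=\langle\gamma_{n+1}\mathbf 1_{n\ge1}\rangle,\qquad f(z)=\frac{zD_1^2}{D_0}.$$
Then $0\le b\le a$, and
$$a=q\zeta+D_1-\gamma_1,\qquad\partial_za=D_2,\qquad\dot a=\gamma_1-D_1,\qquad\partial_zb=D_2-b.\tag{8}$$

**Lemma 3.** *We have $\dot c\ge0$ and*

(i) *$f\le zD_2+\alpha b\le tq\zeta$, with the first inequality strict for $z>0$.*

*Whenever $z_o\le z_i$,*

(ii) $a_i\zeta_o\le a_o\zeta_i$;

(iii) $b_i\dot c_o\le a_o\dot c_i$;

(iv) $b_ic_o\le a_oc_i+a_i-a_o$.

*Proof.* (i) Since $t\gamma_n=(\alpha+n)\gamma_{n+1}$,
$$zD_2+\alpha b=t\langle\gamma_n\mathbf 1_{n\ge1}\rangle\le tq\zeta.$$
Let $\Phi(x)=\sum_n x^n/(n!\,\Gamma(\alpha+n))$ and $x=zt$. The first inequality reads
$$\Phi\,(\Phi-\Phi(0))-x\Phi'^2\ge0.$$
The left side vanishes at zero. Since $x\Phi''+\alpha\Phi'=\Phi$, its derivative is
$$\Phi'\,\big[(2\alpha-1)\Phi'-\Phi(0)\big].$$
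This is positive for $x>0$, because $\Phi'(x)>\Phi(0)/\alpha$ and $\alpha\ge1$.

(ii) For $n\ge1$, the ratio $(\gamma_2+\dots+\gamma_{n+1})/(\gamma_1+\dots+\gamma_n)$ is a running weighted average of the decreasing sequence $\gamma_{l+1}/\gamma_l=t/(\alpha+l)$. It therefore decreases. By Fact A.1, $a/\zeta$ decreases in $z$.

(iii) We have $q\dot c=\langle\gamma_n-\rho F_n\rangle$. The ratio
$$\frac{\gamma_n-\rho F_n}{\gamma_{n+1}}=\frac{\alpha+n}t-\rho\,\frac{F_n}{\gamma_{n+1}}$$
vanishes at $n=0$. It increases in $n$, since $F_n/\gamma_{n+1}=1+t/(\alpha+n+1)+\cdots$ decreases. Thus $\dot c\ge0$, and $b/\dot c$ decreases in $z$ by Fact A.1. Now use $b_o\le a_o$.

(iv) The ratio $b/D_1$ increases in $z$ by Fact A.1, and $qc\ge D_1$. So $b_oD_1(z)\le qc_o\,b(z)$ for $z\ge z_o$. Consequently
$$\partial_z(c_ob-b_oc)=c_o(D_2-b)+b_oD_1/q\le D_2=\partial_za.$$
Integrate from $z_o$ to $z_i$ and use $b_o\le a_o$. $\square$

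The first inequality in (i) is the only place where $\alpha\ge1$ is needed. It is false for $\alpha=1/2$.

### 3.2 Interactions between Latents

**Lemma 4.** *The matrix with off-diagonal entries $\kappa_{ij}$ and zero diagonal has at most one positive eigenvalue.*

*Proof.* By (2), $\kappa(j)=0$ for $j\ge r-1$, and otherwise
$$\kappa(j)=q\,\mathbb P\big(j+\mathrm{Bin}(r-2-j,p)+L=k-1\big).\tag{9}$$
With $n=r-2-j$, this equals
$$q\sum_l\binom nl p^{n-l}q^l\,\mathbb P(L=k+1-r+l).$$
By Fact A.2, $\kappa$ is log-concave without internal zeros. The conclusion of the lemma is preserved under limits. We may therefore assume that $\kappa$ is positive and log-concave on $\{0,\dots,r+1\}$, and that $0<\zeta_i<1$.

Let $T\subset\{1,\dots,r+1\}$ be random, with probabilities proportional to
$$\kappa(r+1-|T|)\prod_{i\in T}c_i\prod_{i\notin T}\zeta_i.$$
Then $\mathbb P(i,j\in T)$ is a constant multiple of $c_ic_j\kappa_{ij}$. This law is reversible for the chain that deletes each element at rate one and adds $i\notin T$ at rate
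$$\frac{c_i}{\zeta_i}\cdot\frac{\kappa(r-|T|)}{\kappa(r+1-|T|)}.$$
By log-concavity this rate is nonincreasing in $|T|$.

Call two sets *adjacent* if they differ by one insertion or one exchange. Couple two adjacent copies of the chain so that they delete common elements together.

- From $(T,T\cup\{i\})$, add each other element to both sets at the smaller rate, and to the first set alone at the excess rate. Adding $i$ to the first set, or deleting it from the second, merges the copies.
- From $(T\cup\{i\},T\cup\{j\})$, add other elements to both sets together. Delete $i$ and $j$ simultaneously, which merges the copies. Adding $j$ to the first set, or $i$ to the second, keeps them adjacent.

The copies stay adjacent until they merge, and they merge at rate at least one. Apply this to a nonconstant eigenfunction, starting from the adjacent pair on which its difference is largest. It follows that the spectral gap is at least one.

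For $X=\sum_{i\in T}x_i$, the Poincaré inequality therefore gives $\operatorname{Var}X\le\sum_ix_i^2\,\mathbb P(i\in T)$. Equivalently,
$$\sum_{i\ne j}x_ix_j\,\mathbb P(i,j\in T)\le(\mathbb EX)^2.$$
The quadratic form on the left is thus nonpositive on the hyperplane $\mathbb EX=0$. $\square$

### 3.3 Proof of Proposition 2

All integrals below are over $t\in(0,\infty)$. Differentiating $u$, and integrating by parts in the second formula, gives
$$u_i=\int D_1(z_i)\,\Omega_i,\qquad u_{ii}=\int D_2(z_i)\,\dot\Omega_i,\qquad u_{ij}=-\int\frac{D_1(z_i)D_1(z_j)}q\,\kappa_{ij}\quad(i\ne j).\tag{10}$$
Each $D_l$ is a probability density in $t$, and $D_1\le q$. This justifies the differentiation and bounds the derivatives. Boundary terms vanish here and below because $D_2$ and $a$ tend to zero at both ends.

**(1). The function $u$ is Schur-convex.** Let $i\ne o$ and $z_i\ge z_o$. For $e\in\{0,1\}$ put $\Omega^e=\mathbb E\,\omega(J^{io}+e)$. We have $\dot\Omega^e\ge0$, since $\omega$ increases in $t$ and decreases in $j$, while $\dot\zeta\le0$. Moreover $\Omega^0-\Omega^1=\kappa_{io}$, so
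$$\Omega_i=\Omega^0-\zeta_o\kappa_{io},\qquad\dot\Omega_i=c_o\dot\Omega^0+\zeta_o\dot\Omega^1+\dot c_o\kappa_{io}\ge0.\tag{11}$$
The same formulas hold with $i$ and $o$ exchanged.

Let $\varphi=a_o\zeta_i-a_i\zeta_o$, which is nonnegative by Lemma 3(ii). Using (8) and integrating by parts,
$$\begin{aligned}u_i-u_o&=\int\big(D_1(z_i)-D_1(z_o)\big)\Omega^0+\big(D_1(z_o)\zeta_i-D_1(z_i)\zeta_o\big)\kappa_{io}=\int\sigma_i,\\ \sigma_i&:=(a_i-a_o)\dot\Omega^0+\big[\varphi+\gamma_1(\zeta_i-\zeta_o)\big]\kappa_{io}\ \ge0.\end{aligned}$$
The Schur–Ostrowski criterion now gives Schur-convexity.

**(2). Splitting by threshold.** From here on $z_o$ is a smallest entry and $\sigma_o=0$. Since $\Omega=\Omega_o-\zeta_o\kappa_o$, equations (8) and (10) give
$$\alpha u_o-v=\int\delta,\qquad\delta:=\alpha a_o\dot\Omega_o+\alpha\gamma_1\zeta_o\kappa_o.$$
Thus $M[u]-vI=\int A_t$, where $A_t$ has diagonal entries
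$$g_i=\delta+\alpha\sigma_i+z_iD_2(z_i)\dot\Omega_i\ \ge\ \delta\tag{12}$$
and off-diagonal entries $-\sqrt{z_iz_j}\,D_1(z_i)D_1(z_j)\kappa_{ij}/q$. By Lemma 4, the off-diagonal part is nonnegative on a hyperplane. Hence the second smallest eigenvalue of $A_t$ is at least $\delta$.

**(3). Each $A_t$ is positive semidefinite.** Let $i\ne o$. The identity $\zeta_i\kappa_i-\zeta_o\kappa_o=(\zeta_i-\zeta_o)\kappa_{io}$ turns (12) into
$$g_i=\alpha\gamma_1\zeta_i\kappa_i+z_iD_2(z_i)\dot\Omega_i+\alpha\big[a_o\dot\Omega_o+(a_i-a_o)\dot\Omega^0+\varphi\kappa_{io}\big].$$
The bracket is at least $b_i\dot\Omega_i$. To see this, expand both sides by (11) and compare the coefficients of $\dot\Omega^0$, $\dot\Omega^1$ and $\kappa_{io}$. The comparisons follow from parts (iv), (ii) and (iii) of Lemma 3, respectively, together with $b\le a$ and $\varphi\ge0$. For $i=o$ the bracket is simply $a_o\dot\Omega_o\ge b_o\dot\Omega_o$.

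Since $\alpha\gamma_1=\rho tq$, Lemma 3(i) now gives, for every $i$,
$$g_i\ge f_i\,(\rho\kappa_i+\dot\Omega_i).\tag{13}$$

The count $L$ decreases in $t$, and $\dot p=-\gamma_0$. So (2) and (9) imply $\dot\omega(j)\ge\rho\,(r-1-j)\,\kappa(j)$. We also have
$$\dot c_j=\frac{D_0(z_j)}q-\rho c_j,\qquad\sum_{j\ne i}c_j\kappa_{ij}=\mathbb E\big[(r-J^i)\kappa(J^i)\big].$$
Therefore
$$\dot\Omega_i=\mathbb E\,\dot\omega(J^i)+\sum_{j\ne i}\dot c_j\kappa_{ij}\ \ge\ \sum_{j\ne i}\frac{D_0(z_j)}q\kappa_{ij}-\rho\kappa_i.$$
Substitute this into (13), and put $h_i=\sqrt{z_i}\,D_1(z_i)/D_0(z_i)$. We obtain
$$A_t\succeq\sum_{i<j}\frac{D_0(z_i)D_0(z_j)\kappa_{ij}}q\,(h_ie_i-h_je_j)(h_ie_i-h_je_j)^\top\succeq0,$$
because the first two matrices agree off the diagonal.

**(4). Conclusion.** By steps (2) and (3), the sum of the $j$ smallest eigenvalues of $A_t$ is at least $(j-1)\delta$. This sum is a minimum of linear functions of the matrix, so integrating over $t$ proves (7).

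For strictness, put
$$\varepsilon_i=\min\{z_iD_2(z_i),\ z_iD_2(z_i)+\alpha b_i-f_i\}\,\dot\Omega_i.$$
The bounds (12) and (13) remain valid with $g_i-\varepsilon_i$ in place of $g_i$. If $z_o>0$, the minimum is positive by Lemma 3(i). If $\theta$ is empty and $k<d$, then $\Omega_i$ increases from $0$ to $1$ by (2). So (7) still holds after subtracting the positive definite matrix $\operatorname{diag}(\int\varepsilon_i)$, and it is therefore strict. $\square$

## 4 Real Sources with One Channel

We now take $\mathbb F=\mathbb R$ and $\nu=1$, as in [MZ11]. In this section $y\sim\mathcal N(0,\Sigma)$, and $g$ denotes an $\mathcal N(0,1)$ variable with density $\phi$. The auxiliary notation of the preceding proofs is no longer in force.

### 4.1 Two Additional Latents

**Theorem 5.** *For all $K$, $W$ and $k\ge1$, we have $\mathcal D_{k+2}(U)\le\mathcal D_k(W)$. In particular, with $k$ latents, no basis retains more than $1+2/k$ times the expected energy retained by $U$.*

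*Proof.* We may assume $\lambda_d>0$ and $k+2\le d$. For each $t\ge0$, we have $\mathrm{Top}_k(z)\le kt+\sum_i(z_i-t)_+$. As in [GJL26], convexity and the Schur–Horn theorem give
$$\mathbb E\,\mathrm{Top}_k(z)\le kt+\sum_i\int_t^\infty\pi_i(u)\,du,\qquad\pi_i(u)=\mathbb P(\lambda_ig^2>u).\tag{14}$$
Let $z^*$ be the energies in the basis $U$. Let $N_u$ count those exceeding $u$, and let $N_u^i$ omit the $i$th. Average (14) over $t$ drawn from the law of $\tau=z^*_{(k+2)}$. Since
$$\mathbb P(\tau\le u)=\mathbb P(N_u^i\le k)+(1-\pi_i)\,\mathbb P(N_u^i=k+1),$$
the resulting bound is
$$k\,\mathbb E\tau+\int_0^\infty\mathbb E\big[N_u\mathbf 1_{N_u\le k+1}\big]du+\int_0^\infty\sum_i\pi_i(1-\pi_i)\,\mathbb P(N_u^i=k+1)\,du.$$
The first integral equals $\mathbb E\,\mathrm{Top}_{k+1}(z^*)-(k+1)\mathbb E\tau$. For the second, put $x=\sqrt{u/\lambda_i}$ and note that
$$\pi_i(1-\pi_i)\le e^{-x^2/2}\cdot2x\phi(0)=-2u\,\pi_i'(u).$$
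The density of $\tau$ is $-\sum_i\pi_i'(u)\,\mathbb P(N_u^i=k+1)$, so the second integral is at most $2\,\mathbb E\tau$. The total is at most $\mathbb E\,\mathrm{Top}_{k+2}(z^*)$. Finally, $\mathrm{Top}_{k+2}\le(1+2/k)\,\mathrm{Top}_k$. $\square$

### 4.2 Exact Solutions

**Theorem 6.** *If $k=d-1$, or if the nonzero eigenvalues of $K$ are equal, then $\mathcal D_k(W)\ge\mathcal D_k(U)$ for every $W$.*

*Proof.* **(1). One discarded latent.** We may assume $\lambda_d>0$. Let $v_i$ be the variance of $y_i$ given $y_1,\dots,y_{i-1}$. Shifting a centered Gaussian can only increase its probability of leaving a centered interval. Conditioning successively,
$$\mathbb P(\min_iz_i>t)\ge\prod_i\mathbb P(v_ig^2>t).$$
Weyl's inequality for the Cholesky factor of $\Sigma$ gives $(\log v_i)\prec(\log\lambda_i)$. The function $x\mapsto\log\mathbb P(e^xg^2>t)$ is concave, since $\log g^2$ has a log-concave density. The product is therefore at least $\prod_i\mathbb P(\lambda_ig^2>t)$. Integrate over $t$.

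**(2). Flat spectrum.** By scaling, $\Sigma$ is a projection. Call an $n$-dimensional affine subspace $E$ *generic* if any $n$ coordinates parametrize it. By continuity we may assume that the range of $\Sigma$ is generic. Let $\mathbb P_E$ be the law on $E$ with density proportional to $e^{-|y|^2/2}$, and let $Q_t=\{y:\max_i y_i^2\le t\}$.

Let $\eta_1,\eta_2,\dots$ be independent copies of $g^2$ conditioned on $g^2\le t$. Define
$$\mu=\mathbb E\eta_1,\qquad T_{n,k}=\mathbb E\,\mathrm{Tail}_k(\eta_1,\dots,\eta_n),\qquad\beta_{n,k}=\frac{\mathbb E(\tau-\eta_1)_+}{t-\mu}.$$
Here $\tau$ is the $k$th largest of $\eta_2,\dots,\eta_n$, with $\tau=t$ if $k=0$ and $\tau=0$ if $k\ge\max(n,1)$. Deleting one variable shows that $\beta_{n-1,k-1}\ge\beta_{n,k}$.

We claim that $\beta_{n,k}$ is nonincreasing in $t$. Only $1\le k<n$ needs proof. Let $F$ be the distribution function of $g^2$ and $G=F^{-1}$. Then $\beta_{n,k}$ is the average of the decreasing function $v\mapsto\mathbb P(\mathrm{Bin}(n-1,1-v)\ge k)$ under the weight $v\,G'(vF(t))$ on $[0,1]$. If $G(w)=x^2$, then
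$$\frac{wG''(w)}{G'(w)}=(1+x^2)\int_0^1e^{x^2(1-u^2)/2}\,du,$$
which increases in $w$. So the weights increase with $t$ in likelihood ratio order, proving the claim.

Now put
$$A(t)=\mathbb P_E(Q_t),\qquad R(t)=\int_{Q_t}(|y|^2-n\mu)\,d\mathbb P_E,\qquad S(t)=\int_{Q_t}(\mathrm{Tail}_k(z)-T_{n,k})\,d\mathbb P_E.$$
We prove by induction on $n$ that, for every generic $E$ in any ambient dimension and every $k\ge0$,
$$R\ge0,\qquad S\ge\beta_{n,k}R.\tag{15}$$
The theorem then follows on letting $t\to\infty$.

The case $n=0$ is immediate, and $S=R$ when $k=0$. Let $n,k\ge1$. Write $\beta=\beta_{n,k}$, $h=F'/F$ and $e=A'-nhA$. Direct calculation gives
$$\mu'=h(t-\mu),\qquad T_{n-1,k-1}-T_{n,k}=\beta(t-\mu),\qquad T_{n,k}'=nh\beta(t-\mu).$$
Condition on the largest energy being $t$, and on the index and sign of that coordinate, breaking ties by index. The other coordinates then have the law $\mathbb P_{E'}$ conditioned on $Q_t$, where $E'$ is generic of dimension $n-1$. Let $X$ be the average excess of their squared norm over $(n-1)\mu$. By induction $X\ge0$, and for almost every $t$,
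$$R'=(t-\mu)e+A'X,\qquad S'\ge\beta(t-\mu)e+\beta_{n-1,k-1}A'X\ge\beta R'.$$

By Fact A.3, the quantity
$$c^{-n}\int_{E\cap Q_{c^2t}}e^{-|y|^2/(2c^2)}\,dy=\int_{(E/c)\cap Q_t}e^{-|y|^2/2}\,dy$$
is nondecreasing in $c$. Differentiating at $c=1$, and using $2th+\mu=1$, gives $2te+R\ge0$. Thus $R'\ge-\frac{t-\mu}{2t}R$. Since $R(0+)=0$, it follows that $R\ge0$. Then $(S-\beta R)'\ge-\beta'R\ge0$, and $S(0+)=0$, which proves (15). $\square$

## References

[AFS12] A. Argyriou, R. Foygel and N. Srebro. Sparse prediction with the $k$-support norm. *NeurIPS*, 2012.

[BD97] R. Bubley and M. Dyer. Path coupling: a technique for proving rapid mixing in Markov chains. *FOCS*, 1997.

[BH20] P. Brändén and J. Huh. Lorentzian polynomials. *Ann. of Math.* 192, 2020.

[BWA21] S. Bhadane, A. B. Wagner and J. Acharya. Principal bit analysis: autoencoding with Schur-concave loss. arXiv:2106.02796, 2021.

[GJL26] M. Gao, Z. Ji and C. Liu. A correlation-gap bound for nonlinear Gaussian PCA. arXiv:2607.15035, 2026.

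[GZV00] V. K. Goyal, J. Zhuang and M. Vetterli. Transform coding with backward adaptive updates. *IEEE Trans. Inform. Theory* 46, 2000.

[LT18] A. E. Litvak and K. Tikhomirov. Order statistics of vectors with dependent coordinates, and the Karhunen–Loève basis. *Ann. Appl. Probab.* 28, 2083–2104, 2018.

[MF14] A. Makhzani and B. Frey. $k$-sparse autoencoders. *ICLR*, 2014.

[MOA11] A. W. Marshall, I. Olkin and B. C. Arnold. *Inequalities: Theory of Majorization and Its Applications*. Springer, 2011.

[MZ11] S. Mallat and O. Zeitouni. A conjecture concerning optimality of the Karhunen–Loève basis in nonlinear reconstruction. arXiv:1109.0489, 2011.

[Pré73] A. Prékopa. On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34, 1973.

[Wal76] D. W. Walkup. Pólya sequences, binomial convolution and the union of random sets. *J. Appl. Probab.* 13, 1976.

## A Review of Log-Concavity and Majorization

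**Fact A.1.** Suppose that $y_n>0$ and $x_n/y_n$ is monotone, ignoring indices at which both sequences vanish. Then $\sum x_nz^n/\sum y_nz^n$ is monotone in $z>0$ in the same direction, wherever both series converge. Indeed, its derivative in $\log z$ is the covariance of $n$ and $x_n/y_n$ under the weights $y_nz^n$.

**Fact A.2.** The law of a sum of independent Bernoulli variables is log-concave without internal zeros. If $(x_n)$ and $(y_n)$ are nonnegative and log-concave without internal zeros, so is their binomial convolution $\sum_l\binom nl x_ly_{n-l}$ [Wal76].

**Fact A.3.** Marginals of log-concave functions are log-concave [Pré73]. Hence the integral of an even log-concave function over a translate $m+E_0$ of a subspace $E_0$ is nonincreasing as $m$ moves outward along a ray.

We also use the following results from [MOA11].

- *Schur–Horn.* The diagonal of a Hermitian matrix is majorized by its spectrum.
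- *Schur–Ostrowski.* A symmetric $C^1$ function $u$ is Schur-convex if $u_i\ge u_j$ whenever $z_i\ge z_j$.
- *Ky Fan.* If $M$ is symmetric, $0\preceq P\preceq I$ and $\operatorname{tr}P=r$, then $\operatorname{tr}(PM)$ is at most the sum of the $r$ largest eigenvalues of $M$.
- *Weyl.* For an invertible matrix, the logarithms of the moduli of the eigenvalues are majorized by the logarithms of the singular values.
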